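\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ln}{L_{\mathrm{near}}}
\newcommand{\Lf}{L_{\mathrm{far}}}

\begin{document}

\title[Optimal zeta expansions]{Optimal Zeta Expansions for Long-Range Interactions of Arbitrarily Close Bodies under Periodic Boundary Conditions}
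\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zeta expansion of Buchheit, Busse, Ke\ss ler and Rybakov, which expresses the power-law interaction of a $d$-dimensional body with an $n$-dimensional array of copies through derivatives of a generalized zeta function at one point. We show that, for cuboids, its Taylor form diverges at almost every position within one diameter of a far-field lattice point, even where the bodies are disjoint. We then construct expansions that converge exponentially for every body, every complex exponent and every positive gap, with explicit coefficients built from the same moments. A Kelvin transform turns the search for the best expansion of a given order into a problem of polynomial approximation. This determines the optimal rate exactly, in terms of Siciak's extremal function. For cuboids we obtain the rate in closed form for a spherical near field, and up to a factor of four in the exponent for all gaps and aspect ratios. On the grids used in micromagnetics, no near field beyond the self-interaction is needed, and the error at order $\ell$ decays like $(C/\ell)^\ell$, which is optimal up to the value of $C$.
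\end{abstract}

\keywords{Epstein zeta function, lattice sums, micromagnetics, Kelvin transform, polynomial approximation}

\maketitle

\section{Introduction and problem description}

Micromagnetic solvers divide a sample into identical cuboids and tabulate the interaction of each pair of cells. When a film or a wire is modeled by periodic boundary conditions, every entry of this table is a slowly convergent sum over infinitely many images. The tail of the sum is usually dropped or replaced by its leading far-field behavior \cite{Lebecki,Durhuus}. Buchheit, Busse, Ke\ss ler and Rybakov \cite{BBKR} proposed to recover the whole tail from derivatives of a generalized zeta function, for general bodies and exponents, and gave a superexponentially convergent formula for these derivatives. Stable algorithms for high-order derivatives of Epstein zeta functions followed in \cite{BB}. Here we take the derivatives as given and ask with which coefficients they should be combined.

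We first fix the setting. The set $\N$ includes zero, and $|\cdot|$ is the Euclidean norm.

\begin{definition}[Far-field potential]
Let $d\ge2$, $1\le n\le d$ and $L=A\Z^n\times\{0\}^{d-n}$ with $A$ regular. Let the body $\Omega\subset\R^d$ be the closure of a nonempty bounded open set. Put
\[
Y=\Omega-\Omega,\qquad D=\max_{y\in Y}|y|,\qquad \mathrm d\mu(y)=\Vol\big(\Omega\cap(\Omega+y)\big)\dd y .
\]
The measure $\mu$ is even, has support $Y$ and mass $\Vol(\Omega)^2$, and has moments $\mathcal I_\alpha=\int y^\alpha\dd\mu$. Two copies of $\Omega$ at relative position $z$ are disjoint if and only if $z\notin Y$, and their interaction is
\[
S(z)=\int|z-y|^{-\nu}\dd\mu(y).
\]
For $m\in\N^d$, a finite set $\Ln\subset L$ and $\Lf=L\setminus\Ln$, define
\[
\mathcal Z(r)=\sum_{z\in\Lf}S^{(m)}(r-z),\qquad Z_\nu(r)=\sum_{z\in\Lf}|r-z|^{-\nu}.
\]
Both sums converge for $\Re\nu>n$ and are continued meromorphically in $\nu$ \cite{BBKR}. At a pole we take the constant Laurent coefficient.
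\end{definition}

The full potential is $\mathcal Z(r)$ plus a finite sum over $\Ln$. We assume throughout that $\nu\in\C\setminus(-2\N)$; for the excluded exponents the kernel is a polynomial and the series below terminates. The exponents $\mathcal E=\{d-2,d-4,\dots\}$, for which the kernel is polyharmonic, play a special role. By a cuboid we mean $\Omega=\prod_i[-c_i/2,c_i/2]$, so that $Y=2\Omega$ and $D=|c|$.

The main theorem of \cite{BBKR}, Theorem~2.3 there, states that
\begin{equation}\label{eq:taylor}
\mathcal Z(r)=\sum_{k=0}^\infty T_k(r),\qquad T_k(r)=\sum_{|\alpha|=k}\frac{\mathcal I_\alpha}{\alpha!}\,Z_\nu^{(m+\alpha)}(r),
\end{equation}
whenever $r$ has positive distance from $\Lf+2\Omega$. For cuboids this only asks that the far images be disjoint from the target. An exponential error bound is given under the stronger condition that the images are more than $d$ diameters away in the maximum norm \cite[Cor.~2.5]{BBKR}.

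We show that \eqref{eq:taylor} does not hold on the stated range. For cuboids, the exact threshold is $\dist(r,\Lf)=D$ (Theorem~\ref{thm:taylor}). This raises two questions: does some expansion in the same kind of data cover the whole range, and how fast can it converge? We answer them as follows.
\begin{itemize}
\item Explicit expansions converge exponentially for every body and every positive gap (Theorem~\ref{thm:range}).
\item The best rate among all expansions is determined exactly by the holomorphic continuation of one function that does not depend on the lattice (Theorem~\ref{thm:rate}). Corollary~\ref{cor:scaling} gives explicit values and two-sided bounds.
\item If the positions lie on a grid, the convergence can be made factorial, even for touching cells, and no faster (Theorem~\ref{thm:grid}).
\end{itemize}

Several ingredients are classical. The threshold $D$ is the bounding sphere of multipole theory \cite{GR}, and divergence below that sphere has been studied for planetary potentials in \cite{CCOB}. Continuation beyond the radius of convergence by conformal maps or Pad\'e approximants is treated in \cite{CD,CDO}. We use Hobson's formula \cite{Hobson}, and harmonic decompositions of derivatives also underlie \cite{BB}. Our main tool is Siciak's theorem on polynomial approximation \cite{Siciak}. Its counterparts for harmonic polynomials, which correspond under inversion to Newtonian multipoles, are due to Andrievskii \cite{Andrievskii} and to Bagby and Levenberg \cite{BL}. Our contribution is the reduction of zeta expansions to unrestricted polynomial approximation, together with the resulting constructions and lower bounds.

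The paper is organized as follows. Section~\ref{sec:main} constructs the expansions and determines their optimal rate. Section~\ref{sec:micro} treats the Taylor form and grids. In Section~\ref{sec:single}, we express the expansions through a single zeta function, and we discuss operators that depend on the body alone. Section~\ref{sec:outlook} lists what remains open. The singularities responsible for the lower bounds are located in Appendix~\ref{app}.

\section{Main result}\label{sec:main}

At a single position, any value can be matched by a suitable coefficient. The meaningful problem is to find one set of coefficients that serves all positions in a given range, as in \eqref{eq:taylor}. We consider two kinds of range.

\begin{definition}[Zeta expansion and optimal rate]
A \emph{far-field region} is a closed set $X\subset\R^d\setminus Y$ that contains the complement of a ball. A \emph{grid region} is a set $X\subseteq\Gamma\setminus\{0\}$ on which $S^{(m)}$ is defined and which contains all but finitely many points of a $d$-dimensional lattice $\Gamma\supseteq L$. In both cases, the pair $(r,\Ln)$ is \emph{admissible} if $r-\Lf\subseteq X$. A \emph{zeta expansion of order $\ell$} is a sum
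\begin{equation}\label{eq:expansion}
\mathcal A(r)=\sum_{|\alpha|+2j\le\ell}w_{\alpha,j}\,Z^{(\alpha)}_{\nu+2j}(r)
\end{equation}
with coefficients independent of $r$ and $\Ln$. The optimal error and rate are
\[
\varepsilon_\ell(X)=\inf_{w}\ \sup_{(r,\Ln)\text{ admissible}}|\mathcal Z(r)-\mathcal A(r)|,\qquad q(X)=\limsup_{\ell\to\infty}\varepsilon_\ell(X)^{1/\ell}.
\]
\end{definition}

A grid region may contain points of $Y$. The finitely many corresponding summands of $\mathcal Z$ are then added to the continuation of the others. The partial sums of \eqref{eq:taylor} are zeta expansions. The functions $Z_{\nu+2j}$ are multiples of $\Delta^jZ_\nu$ unless $\nu\in\mathcal E$, and Proposition~\ref{prop:single} shows that they can also be eliminated for films and wires with $\nu=1$. Below, $C$ denotes constants that may depend on the fixed data but not on the order.

\begin{definition}[Kelvin transform]
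Let $z^*=z/|z|^2$. Define $f$ by $S^{(m)}(z)=|z|^{-\nu}f(z^*)$, and put $K=X^*\cup\{0\}$, which is compact. For $x\in\C^d$ write $x^2=\sum_ix_i^2$ and
\[
\rho_y(x)=1-2x\cdot y+x^2|y|^2,\qquad \Theta_i=x^2\partial_i-2x_i\,x\cdot\nabla-\nu x_i .
\]
\end{definition}

We have $\rho_y(z^*)=|z-y|^2/|z|^2$, and $\rho_y(x)=|y|^2(x-y^*)^2$ for $y\neq0$. The chain rule gives $\partial_{z_i}[|z|^{-\nu}p(z^*)]=|z|^{-\nu}(\Theta_ip)(z^*)$. Hence the $\Theta_i$ commute, and
\begin{equation}\label{eq:f}
f=\Theta^m g,\qquad g(x)=\int\rho_y(x)^{-\nu/2}\dd\mu(y).
\end{equation}
In particular, $f$ is holomorphic near the origin, and near $K$ if $X$ is a far-field region. Its homogeneous Taylor polynomials $f_k$ at the origin vanish for $k<|m|$ and satisfy
\begin{equation}\label{eq:fk}
|z|^{-\nu}f_{k+|m|}(z^*)=\frac1{k!}\int\nabla^m(y\cdot\nabla)^k|z|^{-\nu}\dd\mu(y).
\end{equation}
Summing \eqref{eq:fk} over the points of $r-\Lf$ gives $T_k(r)$.

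\begin{lemma}[Taylor coefficients]\label{lem:coeff}
For $x\in\R^d$ and $k\in\N$,
\[
|f_{k+|m|}(x)|\le\Vol(\Omega)^2\,\frac{(|\nu|)_{k+|m|}}{k!}\,D^k|x|^{k+|m|},
\]
where $(s)_k$ is the rising factorial. Moreover, $f(x)=\sum_kf_k(x)$ if $|x|<1/D$.
\end{lemma}

\begin{proof}
For a unit vector $u$ at angle $\vartheta$ to $z$,
\[
|z-tu|^{-\nu}=|z|^{-\nu}(1-te^{i\vartheta}/|z|)^{-\nu/2}(1-te^{-i\vartheta}/|z|)^{-\nu/2}.
\]
The last two factors together are majorized by $(1-t/|z|)^{-|\nu|}$. Thus $\big|(u\cdot\nabla)^j|z|^{-\nu}\big|\le(|\nu|)_j|z|^{-\Re\nu-j}$. A real symmetric multilinear form on Euclidean space attains its norm on the diagonal \cite{Banach}. Applied to the real part of any unimodular multiple of the $j$th derivative, this gives the same bound for derivatives in $j$ different unit directions. Now use \eqref{eq:fk}. The last claim holds because $s\mapsto f(sx)$ is real-analytic on $[0,1]$ and its Taylor series has radius of convergence greater than one.
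\end{proof}

The next lemma removes the lattice from the problem.

\begin{lemma}[Kelvin duality]\label{lem:dual}
Let $X$ be a far-field or grid region. Fix $N\in\N$ with $N+\Re\nu>d$, and let $\ell\ge N$.
\begin{enumerate}
\item[(i)] Let $P$ be a polynomial of degree at most $\ell$ whose terms of degree less than $N$ agree with those of $f$, and let $|f-P|\le\eta|x|^N$ on $X^*$. Then $P$ determines an expansion of order $\ell$, with coefficients independent of $L$, whose error is at most $C\eta$ for all admissible pairs. The same conclusion holds if we only assume $\deg P\le\ell$ and $|f-P|\le\eta$ on $X^*$ and on a fixed complex neighborhood of the origin.
\item[(ii)] For every $\eta>\varepsilon_\ell(X)$ there is a polynomial $P$ of degree at most $\ell$ with $|x|^{\Re\nu}|f-P|\le2\eta$ on $X^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a homogeneous harmonic polynomial $H$ of degree $i$, Hobson's formula \cite{Hobson} reads
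\[
H(\nabla)|z|^{-\nu-2j}=(-2)^i(\nu/2+j)_i\;|z|^{-\nu}\,|z^*|^{2j}H(z^*).
\]
The prefactor is nonzero, and every homogeneous polynomial is a sum of terms $|x|^{2j}H(x)$. So if $p$ is homogeneous of degree $k$, then $|z|^{-\nu}p(z^*)$ is a combination of the functions $\nabla^\alpha|z|^{-\nu-2j}$ with $|\alpha|+2j=k$. Apply this to the terms of $P$ of degree at least $N$ and sum over $r-\Lf$. These sums converge absolutely. Adding $\sum_{k<N-|m|}T_k(r)$ defines an expansion $\mathcal A$.

For $\Re\nu>n$, we have by \eqref{eq:fk}
\begin{equation}\label{eq:cont}
\mathcal Z(r)-\sum_{k<N-|m|}T_k(r)=\sum_{z\in r-\Lf}|z|^{-\nu}\Big(f-\sum_{k<N}f_k\Big)(z^*).
\end{equation}
The summands with $z\notin Y$ are entire in $\nu$ and are $O(|z|^{-\Re\nu-N})$, locally uniformly in $\nu$. Hence \eqref{eq:cont} persists for $\Re\nu>n-N$, and
\[
|\mathcal Z(r)-\mathcal A(r)|=\Big|\sum_{z\in r-\Lf}|z|^{-\nu}(f-P)(z^*)\Big|\le\eta\sum_{z\in r-\Lf}|z|^{-\Re\nu-N}.
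\]
The last sum is bounded uniformly over admissible pairs, because $X$ stays away from the origin. Under the alternative hypothesis, add to $P$ the terms of degree less than $N$ of $f-P$. Cauchy's estimates then give the first hypothesis with $C\eta$ in place of $\eta$.

(ii) Take an expansion with error at most $\eta$, and let $z\in X$. Put $r=z$, and choose a finite symmetric set $\Ln\ni0$ that contains every $z'\in L$ with $z-z'\notin X$. Both $\Ln$ and $\Ln\setminus\{0\}$ are admissible, and their errors differ by a single image. Thus
\begin{equation}\label{eq:single}
\Big|S^{(m)}(z)-\sum w_{\alpha,j}\nabla^\alpha|z|^{-\nu-2j}\Big|\le2\eta\qquad(z\in X).
\end{equation}
The sum equals $|z|^{-\nu}P(z^*)$ with $P=\sum w_{\alpha,j}\Theta^\alpha(x^2)^j$. Each $\Theta_i$ raises the degree by at most one, so $\deg P\le\ell$.
\end{proof}

Our first main result covers every configuration in which the far images are disjoint from the target. The body need not be convex or connected.

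\begin{theorem}[Zeta expansion on the whole range]\label{thm:range}
Let $X$ be a far-field region, and let $0<a<b$ satisfy $a\le|z-y|/|z|\le b$ for all $z\in X$ and $y\in Y$. With $\delta=\dist(X,Y)$, one can always take $a=1/b=\delta/(\delta+D)$. Then
\[
q(X)\le\sqrt{\frac{b-a}{b+a}}<1 .
\]
This bound is achieved by the expansions associated with
\begin{equation}\label{eq:cheb}
P=\Theta^m\int p_k(\rho_y(x))\dd\mu(y),\qquad k=\lfloor(\ell-|m|)/2\rfloor,
\end{equation}
where $p_k$ is the Chebyshev partial sum of degree $k$ of $\rho^{-\nu/2}$ on $[a^2,b^2]$. Their coefficients are linear combinations of the moments $\mathcal I_\alpha$, $|\alpha|\le\ell$, and do not depend on $L$.
\end{theorem}

\begin{proof}
For $z\in X$ and $y\in Y$, both $|z|$ and $|z-y|$ are at least $\delta$, because $0\in Y$. They differ by at most $D$. This justifies the stated choice of $a$ and $b$.

Put $\theta=(b-a)/(b+a)$. The function $\rho^{-\nu/2}$ is holomorphic inside the ellipse through $0$ with foci $a^2$ and $b^2$, whose Bernstein parameter is $1/\theta$. For each $\theta'>\theta$, we therefore have $|\rho^{-\nu/2}-p_k(\rho)|\le C\theta'^k$ on a complex neighborhood of $[a^2,b^2]$. Since $\rho_y(K)\subseteq[a^2,b^2]$, there is by compactness a complex neighborhood of $K$ that every $\rho_y$, $y\in Y$, maps into this neighborhood. Integrate against $\mu$ and apply $\Theta^m$. By \eqref{eq:f} and Cauchy's estimates, $|f-P|\le C\theta'^k$ on a smaller neighborhood of $K$. As $\deg P\le2k+|m|\le\ell$, Lemma~\ref{lem:dual}(i) applies. Finally, $p_k(\rho_y(x))$ is a polynomial of degree at most $2k$ in $y$.
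\end{proof}

To find the optimal rate, we use Siciak's extremal function of a compact set $K\subset\R^d$,
\[
\Phi_K(\zeta)=\sup\big\{|P(\zeta)|^{1/\deg P}:\ \deg P\ge1,\ \max_K|P|\le1\big\},\qquad\zeta\in\C^d.
\]
It decreases as $K$ grows, and every polynomial of degree at most $\ell$ satisfies
\begin{equation}\label{eq:BW}
|P(\zeta)|\le\Phi_K(\zeta)^\ell\max_K|P|.
\end{equation}
We need three known facts, see \cite[Ch.~5]{Klimek} and \cite{Levenberg}.
\begin{enumerate}
\item[(F1)] For the real unit ball $B$, we have $\Phi_B(\zeta)^2=h(|\zeta|^2+|\zeta^2-1|)$, where $h(s)=s+\sqrt{s^2-1}$ \cite{Lundin}.
\item[(F2)] $\Phi_K$ is continuous if its upper semicontinuous regularization equals $1$ on $K$. By (F1), this holds if $K$ is a union of closed balls of positive radius.
\item[(F3)] If $\Phi_K$ is continuous and $F$ is holomorphic on $\{\Phi_K<t\}$ with $t>1$, then there are polynomials $P_\ell$ of degree at most $\ell$ with $\limsup_\ell\max_K|F-P_\ell|^{1/\ell}\le1/t$ \cite{Siciak}.
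\end{enumerate}
Call a far-field region \emph{regular} if it is a union of closed balls of positive radius. Then so is $K$. Every far-field region lies in a regular one, namely its closed $\delta/2$-neighborhood. Our second main result is the following.

\begin{theorem}[Optimal rate]\label{thm:rate}
For every body and every regular far-field region,
\[
\frac1{q(X)}=\sup\big\{t>1:\ f|_K\text{ extends holomorphically to }\{\Phi_K<t\}\big\}.
\]
In particular, the optimal rate does not depend on the lattice.
\end{theorem}

\begin{proof}
Suppose that $f|_K$ extends to $\{\Phi_K<t\}$, and let $1/t<q<q'<1$. By (F3), there are polynomials with $|f-P_\ell|\le Cq^\ell$ on $K$. By \eqref{eq:BW}, $|P_{\ell+1}-P_\ell|\le Cq'^\ell$ on the open neighborhood $\{\Phi_K<q'/q\}$ of $K$. So $P_\ell$ converges there with error $O(q'^\ell)$. The limit agrees with $f$ near the origin, since $K$ contains a real neighborhood of it. Lemma~\ref{lem:dual}(i) gives $q(X)\le q'$, and hence $q(X)\le1/t$.

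Conversely, let $q(X)<q<1$, which is possible by Theorem~\ref{thm:range}. Lemma~\ref{lem:dual}(ii) provides polynomials with $|x|^{\Re\nu}|f-P_\ell|\le Cq^\ell$ on $X^*$. Fix $j\in\N$ with $2j\ge\Re\nu$. The polynomial $(x^2)^j(P_{\ell+1}-P_\ell)$ is $O(q^\ell)$ on $K$, so
\[
|\zeta^2|^j\,|P_{\ell+1}(\zeta)-P_\ell(\zeta)|\le Cq^\ell\,\Phi_K(\zeta)^{\ell+1+2j}.
\]
Thus $P_\ell$ converges locally uniformly on $\{\Phi_K<1/q\}$ away from the hypersurface $\zeta^2=0$. The maximum principle, applied on small discs whose boundaries miss the hypersurface, extends the convergence across it. The limit is holomorphic on $\{\Phi_K<1/q\}$ and equals $f$ on $K$.
\end{proof}

We now evaluate the rate for the two natural families of regions. Both are unions of half-spaces and hence regular. For convex $\Omega$, a configuration with disjoint far images is always admissible for one of the regions in part (ii).

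\begin{corollary}[Error scaling]\label{cor:scaling}
Let $\sigma>1$.
\begin{enumerate}
\item[(i)] Let $X=\{|z|\ge\sigma D\}$. Then $q(X)\le1/\sigma$, with equality for cuboids. If $\nu\notin\mathcal E$, then $q(X)\ge\sigma-\sqrt{\sigma^2-1}$ for every body, with equality for balls.
\item[(ii)] Let $\Omega$ be convex with minimal width $D_0$, and put $\kappa=D/D_0$. Let $X_\sigma$ be the complement of the interior of $\sigma Y$, and
\[
q_*=\Big(1+\frac{4\sigma(\sigma-1)}{\kappa^2}\Big)^{-1/2}.
\]
Then $q(X_\sigma)\le q_*^{1/4}$. For cuboids,
\[
q_*\le q(X_\sigma)\le q_*^{1/4}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We begin with a lower bound for cuboids. Let $B\subseteq K$ be a ball that contains the origin, with center $x_0$ and radius $\varrho$. We claim that
\begin{equation}\label{eq:ball}
q(X)\ge1/\lambda,\qquad\lambda=|c^*-x_0|/\varrho .
\end{equation}
Here $\lambda>1$, as $c^*\notin K$. Choose orthonormal vectors $u_1,u_2$ with $c^*=x_0+\varrho\lambda u_1$, and put
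\[
\zeta=x_0+\frac\varrho2\big((\lambda+\lambda^{-1})u_1+i(\lambda-\lambda^{-1})u_2\big).
\]
Then $(\zeta-c^*)^2=0$, so $\rho_c(\zeta)=0$, and (F1) gives $\Phi_B(\zeta)=\lambda$. The set $\{\Phi_B<t\}$ is open and lies in $\{\Phi_K<t\}$. It is star-shaped about $x_0$, because $B$ is. By Lemma~\ref{lem:sing}(a), $f$ cannot extend to it if $t>\lambda$. Theorem~\ref{thm:rate} now gives \eqref{eq:ball}.

(i) Here $K$ is the ball of radius $1/(\sigma D)$ about the origin. The upper bound follows from Lemmas~\ref{lem:coeff} and~\ref{lem:dual}(i), applied to the Taylor polynomials of $f$. Equality for cuboids is \eqref{eq:ball} with $B=K$.

By (F1), $\Phi_K\le h(\sigma)$ on the real ball of radius $1/D$. If $\nu\notin\mathcal E$, Lemma~\ref{lem:sing}(b) therefore gives $q(X)\ge1/h(\sigma)=\sigma-\sqrt{\sigma^2-1}$. If $\Omega$ is a ball, then $g$ is radial, and \eqref{eq:mean} shows that $g(\zeta)=\int F(\zeta^2|y|^2)\dd\mu$, with $F$ holomorphic off $[1,\infty)$. So $f$ is holomorphic where $\zeta^2\notin[D^{-2},\infty)$. Since $h(\sigma)^2=h(2\sigma^2-1)$, (F1) shows that this set contains $\{\Phi_K<h(\sigma)\}$.

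(ii) Each $z\in X_\sigma$ lies in a half-space $\{z\cdot u\ge s\}$ with $|u|=1$ and $s=\sigma\max_Yy\cdot u\ge\sigma D_0$. Inversion maps this half-space, together with infinity, onto the ball with center $u/(2s)$ and radius $1/(2s)$. For $y\in Y\setminus\{0\}$ put $\xi=y/(2s)$. Then $|z-y|/|z|=|y|\,|z^*-y^*|$ lies between $|u-\xi|-|\xi|$ and $|u-\xi|+|\xi|$. Furthermore, $|2u\cdot\xi|\le1/\sigma$ and $|\xi|\le\kappa/(2\sigma)$. Since $\sqrt{t^2+1-1/\sigma}-t$ decreases in $t$, Theorem~\ref{thm:range} applies with
\begin{equation}\label{eq:ab}
a=\frac{A_--\kappa}{2\sigma},\qquad b=\frac{A_++\kappa}{2\sigma},\qquad A_\pm=\sqrt{\kappa^2+4\sigma(\sigma\pm1)} .
\end{equation}
From $\kappa\ge1$ we get $A_-\ge2\sigma-1$. Hence $(A_-+2\kappa)^2\ge A_-^2+8\sigma=A_+^2$. As $q_*=\kappa/A_-$,
\[
\frac{b-a}{b+a}\le\frac{2\kappa}{A_-+\kappa}=\frac{2q_*}{1+q_*}\le\sqrt{q_*}.
\]
For a cuboid, take $u$ along the shortest edge and $y=c$. Then $s=\sigma D_0$, $2u\cdot\xi=1/\sigma$ and $|\xi|=\kappa/(2\sigma)$. The corresponding ball has $\lambda=|u-\xi|/|\xi|=1/q_*$ in \eqref{eq:ball}.
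\end{proof}

For cuboids and $\sigma\to1$, the order needed per digit of accuracy is thus $\kappa^2/(\sigma-1)$, up to absolute constants. Some restriction on $\nu$ is necessary in the lower bound for general bodies: for a ball and $\nu=d-2$, Newton's theorem makes the leading term exact.

\section{Applications to micromagnetics}\label{sec:micro}

\subsection{Exact range of the Taylor representation}

Part (i) of the next theorem is the classical multipole estimate, written for lattice sums. Part (ii) shows that it is sharp at almost every individual position.

\begin{theorem}[Convergence of the Taylor form]\label{thm:taylor}
Fix $\Lf$, let $r\notin\Lf$, and put $R=\dist(r,\Lf)$.
\begin{enumerate}
\item[(i)] For every body and $k+|m|+\Re\nu>n$,
\[
|T_k(r)|\le\Vol(\Omega)^2\,\frac{(|\nu|)_{k+|m|}}{k!}\,D^k\,Z_{\Re\nu+|m|+k}(r).
\]
If $R>D$, then \eqref{eq:taylor} holds.
\item[(ii)] For a cuboid, $\limsup_k|T_k(r)|^{1/k}=D/R$ for almost every $r\in\R^d$. In particular, \eqref{eq:taylor} diverges for almost every $r$ with $R<D$.
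\end{enumerate}
\end{theorem}

\begin{proof}
(i) The bound follows from \eqref{eq:fk} and Lemma~\ref{lem:coeff}. Its right-hand side is $O(k^C(D/R)^k)$. If $R>D$, we may expand $f$ in \eqref{eq:cont} and interchange the two sums.

(ii) Let $\varphi(\zeta)=\limsup_kk^{-1}\log|f_k(\zeta)|$, and let $\tilde\varphi$ be its upper semicontinuous regularization. The plurisubharmonic functions $k^{-1}\log|f_k|$ are locally uniformly bounded above, by Cauchy's estimates. By the theorem of Bedford and Taylor \cite{BT}, $\varphi=\tilde\varphi$ outside a pluripolar set. Such a set meets $\R^d$ in a null set. By Hartogs' lemma, $\sum_kf_k$ converges locally uniformly on $W=\{\tilde\varphi<0\}$. Since $\tilde\varphi(s\zeta)=\tilde\varphi(\zeta)+\log|s|$, the set $W$ is a star-shaped open neighborhood of the origin.

For real $x\ne0$, both roots $s$ of $\rho_c(sx)$ have modulus $1/(D|x|)$. By Lemma~\ref{lem:sing}(a), the points $sx$ lie outside $W$, so $\tilde\varphi(x)\ge\log(D|x|)$. Together with Lemma~\ref{lem:coeff}, this gives $\varphi(x)=\log(D|x|)$ for almost every real $x$.

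For almost every $r$, the nearest point $z_0\in\Lf$ is unique, and this equality holds at $x=(r-z_0)^*$. The $k$th root of the modulus of the contribution of $z_0$ to $T_k(r)$ then has upper limit $D/R$. The other points contribute $O(k^C(D/R')^k)$ with $R'>R$, as in (i).
\end{proof}

\begin{example}
Take the unit cube in $\R^3$, $\nu=1$, $L=\frac32\Z^2\times\{0\}$ and $\Ln=\{0\}$. For small $r$, all far images are separated from the target by a gap of about $1/2$, so the hypothesis of \cite[Thm.~2.3]{BBKR} holds. But $D/R$ is close to $2/\sqrt3>1$, and the terms of \eqref{eq:taylor} are unbounded for almost every such $r$. In contrast, Corollary~\ref{cor:scaling} and \eqref{eq:ab} give $0.707<q(X_{3/2})<0.887$.
\end{example}

\subsection{Factorial convergence on grids}

In a simulation, all displacements between cells lie on the grid $\Gamma=\prod_ic_i\Z$. For $d=3$, $\nu=1$ and $|m|\le2$, the function $S^{(m)}$ is continuous on $\R^3$, because $\nabla^m\mu$ is a bounded density on a box or on finitely many rectangles. So $X=\Gamma\setminus\{0\}$ is a grid region. The near field then consists of the self-interaction alone, or is empty, and touching cells belong to the far field. Although there is no gap, the convergence is faster than exponential.

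\begin{theorem}[Zeta expansion on grids]\label{thm:grid}
For every $d$-dimensional lattice $\Gamma$ there is a constant $C_\Gamma$ with the following property. For every body and every grid region $X\subset\Gamma$,
\[
\limsup_{\ell\to\infty}\ \ell\,\varepsilon_\ell(X)^{1/\ell}\le C_\Gamma D,
\]
with coefficients that serve all $L\subseteq\Gamma$. If $\Omega$ is a cuboid or $\nu\notin\mathcal E$, the left-hand side is at least $D/C_\Gamma$.
\end{theorem}

\begin{proof}
Write $\Gamma=G\Z^d$, and choose $\gamma>0$ with $|Gt|\ge\gamma\|t\|_\infty$. The Lagrange basis polynomials $l_i$ for the nodes $-J,\dots,J$ satisfy
\begin{equation}\label{eq:leb}
\sum_i|l_i(t)|\le\sum_{i=-J}^J\frac{(|t|+J)^{2J}}{(J+i)!\,(J-i)!}\le\Big(\frac{e(|t|+J)}{J}\Big)^{2J}\qquad(t\in\R).
\end{equation}

\emph{Upper bound.} Since $\varepsilon_\ell$ is nonincreasing, it suffices to treat large even $\ell=2k$. Let $P_0=\sum_{i\le2k}f_i$. Define $v(z)=|z|^{2k}(f-P_0)(z^*)$ on $X$, and $v=0$ on $\Gamma\setminus X$. Lemma~\ref{lem:coeff} gives $|f_i(x)|\le C(2D|x|)^i$. Estimating the tail of the series for $|z|\ge4D$, and $f$ and $P_0$ separately at the finitely many other points, we find $|v|\le C(4D)^{2k}$ on $\Gamma$.

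Let $J=\lfloor k/(4d)\rfloor$, and let $p$ be the tensor-product interpolant of $v$ on $G\{-J,\dots,J\}^d$. Its total degree is at most $2dJ\le k/2$. Put
\[
P(x)=P_0(x)+|x|^{2k}p(x^*).
\]
The second summand is a polynomial whose terms have degrees between $3k/2$ and $2k$. On $X$ we have $(f-P)(z^*)=|z|^{-2k}(v-p)(z)$, which vanishes at the nodes. At any other point $z=Gt$ we have $\tau=\|t\|_\infty>J$, and \eqref{eq:leb} gives
\[
|z|^N|(f-P)(z^*)|\le C(4D)^{2k}(\gamma\tau)^{N-2k}\Big(\frac{2e\tau}J\Big)^{k/2}
\le C(\gamma J)^N(2e)^{k/2}\Big(\frac{4D}{\gamma J}\Big)^{2k},
\]
because the middle expression decreases in $\tau$. Since $J\sim\ell/(8d)$, Lemma~\ref{lem:dual}(i) proves the upper bound with the constant $32d(2e)^{1/4}/\gamma$.

\emph{Lower bound.} Suppose that $\varepsilon_\ell<(\beta/\ell)^\ell$ for all large $\ell$. Take $P_\ell$ from Lemma~\ref{lem:dual}(ii), and put $Q=P_\ell-P_{\ell-1}$. For large $\ell$, the block $G\{2\ell,\dots,4\ell\}^d$ lies in $X$, and on it
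\[
|Q(z^*)|\le\eta_\ell:=C\ell^C(\beta/\ell)^\ell .
\]
The function $|z|^{2\ell}Q(z^*)$ is a polynomial of degree at most $2\ell$, so it equals its interpolant on the block. On $\ell G[2,4]^d$, the norm $|z|$ varies by a bounded factor. Hence \eqref{eq:leb} gives $|Q(z^*)|\le C_1^\ell\eta_\ell$ on this set, with $C_1$ depending only on $G$.

Fix a ball $B\subset(G[2,4]^d)^*$. Then $|Q(x/\ell)|\le C_1^\ell\eta_\ell$ for $x\in B$. By \eqref{eq:BW} and (F1),
\[
|Q(\zeta)|\le\big(C_2(1+\ell|\zeta|)\big)^\ell\eta_\ell\qquad(\zeta\in\C^d),
\]
with $C_2$ depending only on $G$. Therefore $P_\ell$ converges locally uniformly on $|\zeta|<1/(C_2\beta)$. The holomorphic limit agrees with $f$ at $z^*/j$ for every $z\in\Gamma\setminus\{0\}$ and all large $j$. So it agrees with $f$ near the origin on a dense set of real lines, and hence in a full neighborhood. Lemma~\ref{lem:sing}(b) forces $1/(C_2\beta)\le1/D$, that is, $\beta\ge D/C_2$.
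\end{proof}

The coefficients in this construction use $O(\ell^d)$ values of $S^{(m)}$. These are needed once per cell shape, whereas a near-field sum has to be formed for each position.

\section{Computation from a single zeta function}\label{sec:single}

\subsection{Removing the shifted exponents}

The expansions above reduce to derivatives of $Z_\nu$ alone, the data used in \cite{BBKR}, in the following cases.

\begin{proposition}\label{prop:single}
The expansions of Lemma~\ref{lem:dual}(i) can be written as a differential operator of order at most $\ell$ applied to $Z_\nu$,
\begin{enumerate}
\item[(i)] with constant coefficients, if $\nu\notin\mathcal E$;
\item[(ii)] with coefficients that depend on $r$ only through $r_d$, if $n<d$ and $\nu$ is not a pole of $\nabla Z_\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The terms with $j\ge1$ are absolutely convergent sums, and
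\[
\Delta^j|z|^{-\nu}=4^j(\nu/2)_j(\nu/2+1-d/2)_j\,|z|^{-\nu-2j}
\]
with a nonzero factor.

(ii) All lattice points have $z_d=0$. For $r_d\ne0$, this gives
\[
(r_d^{-1}\partial_d)^jZ_\nu=(-2)^j(\nu/2)_j\,Z_{\nu+2j},
\]
to which we apply $\nabla^\alpha$. On the hyperplane $r_d=0$, the odd derivatives in $r_d$ vanish, and $\partial_d^{2i}Z_s=(2i)!\binom{-s/2}{i}Z_{s+2i}$. There, $Z^{(\alpha)}_{\nu+2j}$ is a constant multiple of $\partial_d^{2j}Z^{(\alpha)}_\nu$.
\end{proof}

Part (ii) covers films and wires with $d=3$ and $\nu=1$. Indeed, by \cite[Thm.~2.6]{BBKR}, the point $\nu=1$ is regular for $n=2$, and for $n=1$ the residue is constant in $r$. One set of coefficients per layer of cells therefore suffices.

\subsection{Operators that depend only on the body}

The operator in \eqref{eq:taylor} is the same for all $\nu$ and $m$. For connected bodies this feature can be kept on the whole range, by the classical device of conformal re-expansion \cite{CD}.

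\begin{theorem}\label{thm:universal}
Let $\Omega$ be connected and $\delta>0$. There are $q<1$ and constant-coefficient operators $\mathcal D_\ell$ of order at most $\ell$, depending only on $\Omega$ and $\delta$, such that
\[
\mathcal Z(r)-\mathcal D_\ell Z_\nu^{(m)}(r)=O(q^\ell)
\]
for all $L$, $\Ln$, $\nu$, $m$ and $r$ with $\dist(r-\Lf,Y)\ge\delta$.
\end{theorem}

\begin{proof}
By \cite[Cor.~2.7]{BBKR}, $\Psi(\zeta)=Z^{(m)}_\nu(r+\zeta)$ is holomorphic where $|r+\Re\zeta-z|>|\Im\zeta|$ for all $z\in\Lf$. It is thus holomorphic and bounded on $V=\{\zeta\in\C^d:\dist(\zeta,Y)<\delta/3\}$. Moreover, $\mathcal Z(r)=\int\Psi\dd\mu$, by continuation in $\nu$.

The set $V\cap\R^d$ is open and connected. So each $y\in Y$ is joined to $0$ in this set by a polynomial curve $\gamma_y$ with $\gamma_y(0)=0$ and $\gamma_y(1)=y$. For $y'$ near $y$, we may use $\gamma_y(t)+t(y'-y)$. By compactness, we obtain a measurable family of curves and one open elliptic disc $\mathcal O\supset[0,1]$ with $\gamma_y(\mathcal O)\subset V$ for all $y\in Y$. Let $\psi$ map the unit disc conformally onto $\mathcal O$, with $\psi(0)=0$ and $\psi(q)=1$ for some $q\in(0,1)$. The function
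\[
H(s)=\int\Psi\big(\gamma_y(\psi(s))\big)\dd\mu(y)
\]
is bounded and holomorphic in the unit disc, and $H(q)=\mathcal Z(r)$. By the chain rule, its Taylor polynomial of degree $\ell$, evaluated at $q$, has the form $(\mathcal D_\ell\Psi)(0)$. The error is at most $\Vol(\Omega)^2\sup_V|\Psi|\,q^{\ell+1}/(1-q)$.
\end{proof}

Letting $\delta\to0$ slowly enough with $\ell$ gives a single sequence of operators, depending only on $\Omega$, that converges for every configuration with disjoint far images. This is a valid replacement for \cite[Thm.~2.3]{BBKR} in its original form. Such operators cannot reach the optimal rate, however. In micromagnetics they need an order of at least a constant times $(\sigma-1)^{-2}$ per digit, against $(\sigma-1)^{-1}$ in Corollary~\ref{cor:scaling}.

\begin{proposition}\label{prop:loss}
Let $d=3$, $\nu=1$, $|m|\le2$ and $1<\sigma\le2$, and let $\Omega$ be a cuboid. Suppose that constant-coefficient operators $\mathcal D_\ell$ of order at most $\ell$ satisfy $|\mathcal Z-\mathcal D_\ell Z_1|\le Cq^\ell$ for all pairs admissible for $X_\sigma$. Then $q\ge1-C_\Omega(\sigma-1)^2$.
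\end{proposition}

\begin{proof}
We may assume $q<1$ and, after relabeling, $m_3=0$. The function $E_\ell=S^{(m)}-\mathcal D_\ell|z|^{-1}$ is harmonic off $Y$ and vanishes at infinity. By \eqref{eq:single}, it is $O(q^\ell)$ on $X_\sigma$. The maximum principle improves this to $O(q^\ell|z|^{-1})$. Interior estimates then give $\nabla E_\ell=O(q^\ell|z|^{-2})$ on $X_{\sigma'}$, where $\sigma'=2\sigma-1$.

Let $\omega=z_1+iz_2$ lie outside the rectangle $\mathcal R=\{|z_1|<\sigma'c_1,\ |z_2|<\sigma'c_2\}$. Integrate $(\partial_1-i\partial_2)E_\ell$ over $z_3$, using $\int(\partial_1-i\partial_2)|z|^{-1}\dd z_3=-2/\omega$. This gives polynomials $p_\ell$ of degree at most $\ell+1$ with
\[
|v(\omega)-p_\ell(1/\omega)|\le Cq^\ell,\qquad v(\omega)=\partial_1^{m_1}\partial_2^{m_2}\int\frac{\mathrm d\mu(y)}{\omega-y_1-iy_2}.
\]
Let $\phi$ map $\mathcal R$ conformally onto the unit disc, with $\phi(0)=0$. The maximum principle for $\phi^{\ell+2}\,(p_{\ell+1}-p_\ell)(1/\omega)$ shows that $v$ continues holomorphically to the complement of $\{|\phi|\le q\}$. By \eqref{eq:delta}, the fourth derivative of $v$ is a rational function with a pole at $c_1+ic_2$. Hence $q\ge|\phi(c_1+ic_2)|$. Finally, $-\log|\phi|$ vanishes on both sides adjacent to a corner of $\mathcal R$, so by odd reflection it vanishes to second order at that corner. Thus $1-|\phi(c_1+ic_2)|=O((\sigma-1)^2)$.
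\end{proof}

\section{Outlook and discussion}\label{sec:outlook}

The restriction of the zeta expansion to well-separated bodies comes from the Taylor coefficients and can be removed by changing them. For cuboids, the Taylor form has the optimal rate outside a sphere and diverges almost everywhere inside the bounding sphere. The polynomials \eqref{eq:cheb} cover every positive gap, and interpolation covers grids without any gap.

Three questions remain open. First, for the regions $X_\sigma$ we have no closed form for the exact rate of Theorem~\ref{thm:rate}. For a cuboid, $K$ is then a union of $2d$ balls, and Corollary~\ref{cor:scaling} determines $\log q(X_\sigma)$ only up to a factor of four. Second, the two constants in Theorem~\ref{thm:grid} do not match. Third, for constant-coefficient derivatives of the Newtonian zeta function alone, we do not know whether the exponent $2$ in Proposition~\ref{prop:loss} is sharp. All our estimates concern truncation errors. We have not analyzed rounding errors in the new coefficients or carried out numerical experiments.

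\begin{thebibliography}{99}

\bibitem{Andrievskii} V. Andrievskii, \emph{Uniform harmonic approximation on compact sets in $\R^k$, $k\ge3$}, SIAM J. Math. Anal. 24 (1993), 216--222.

\bibitem{BL} T. Bagby and N. Levenberg, \emph{Bernstein theorems for harmonic functions}, in: Methods of Approximation Theory in Complex Analysis and Mathematical Physics, Lecture Notes in Math. 1550, Springer, 1993.

\bibitem{Banach} S. Banach, \emph{\"Uber homogene Polynome in $(L^2)$}, Studia Math. 7 (1938), 36--44.

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{BB} A. A. Buchheit and J. K. Busse, \emph{Computation of anisotropic singular sums from high-order derivatives of Epstein zeta functions}, arXiv:2609.28282.

\bibitem{BBKR} A. A. Buchheit, J. K. Busse, T. Ke\ss ler and F. N. Rybakov, \emph{Zeta expansion for long-range interactions under periodic boundary conditions with applications to micromagnetics}, arXiv:2509.26274.

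\bibitem{CCOB} O. Costin, R. D. Costin, C. Ogle and M. Bevis, \emph{On the domain of convergence of spherical harmonic expansions}, arXiv:2011.05709.

\bibitem{CD} O. Costin and G. V. Dunne, \emph{Uniformization and constructive analytic continuation of Taylor series}, arXiv:2009.01962.

\bibitem{CDO} O. Costin, G. V. Dunne and C. Ogle, \emph{Pad\'e approximants for geodesy}, arXiv:2605.04027.

\bibitem{Durhuus} F. L. Durhuus, A. R. Insinga and R. Bj\o rk, \emph{Exact demagnetisation field for periodic one-dimensional array of rectangular prisms}, arXiv:2604.12764.

\bibitem{GR} L. Greengard and V. Rokhlin, \emph{A new version of the fast multipole method for the Laplace equation in three dimensions}, Acta Numer. 6 (1997), 229--269.

\bibitem{Hobson} E. W. Hobson, \emph{The Theory of Spherical and Ellipsoidal Harmonics}, Cambridge University Press, 1931.

\bibitem{Klimek} M. Klimek, \emph{Pluripotential Theory}, Oxford University Press, 1991.

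\bibitem{Lebecki} K. M. Lebecki, M. J. Donahue and M. W. Gutowski, \emph{Periodic boundary conditions for demagnetization interactions in micromagnetic simulations}, J. Phys. D 41 (2008), 175005.

\bibitem{Levenberg} N. Levenberg, \emph{Approximation in $\C^N$}, Surv. Approx. Theory 2 (2006), 92--140.

\bibitem{Lundin} M. Lundin, \emph{The extremal PSH for the complement of convex, symmetric subsets of $\R^N$}, Michigan Math. J. 32 (1985), 197--201.

\bibitem{Siciak} J. Siciak, \emph{Extremal plurisubharmonic functions in $\C^n$}, Ann. Polon. Math. 39 (1981), 175--211.

\end{thebibliography}

\appendix

\section{Singularities of the Kelvin transform}\label{app}

This appendix uses only the definition of $f$ and formula \eqref{eq:f}.

\begin{lemma}\label{lem:sing}
Let $W\subseteq\C^d$ be a connected open neighborhood of the origin to which the germ of $f$ at the origin extends holomorphically.
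\begin{enumerate}
\item[(a)] If $\Omega$ is a cuboid, then $\rho_c$ has no zero in $W$.
\item[(b)] If $\Omega$ is a cuboid or $\nu\notin\mathcal E$, then $W$ does not contain the real ball $\{x\in\R^d:|x|\le1/D\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The density of $\mu$ is $\prod_i(c_i-|y_i|)_+$. Hence
\begin{equation}\label{eq:delta}
\partial_1^2\cdots\partial_d^2\,\mu=\bigotimes_{i=1}^d(\delta_{-c_i}-2\delta_0+\delta_{c_i})=\sum_v\epsilon_v\delta_v,
\end{equation}
where $v$ runs over $\prod_i\{-c_i,0,c_i\}$ and $\epsilon_c=1$. Near the origin, therefore,
\begin{equation}\label{eq:vertices}
\Theta_1^2\cdots\Theta_d^2f=\sum_v\epsilon_v\,\Theta^m\rho_v^{-\nu/2}.
\end{equation}
The left-hand side extends to $W$, since the $\Theta_i$ have polynomial coefficients. A direct calculation gives
\[
(x^2\partial_i-2x_i\,x\cdot\nabla)\rho_c=2(x_i-c_ix^2)-2x_i\rho_c .
\]
It follows that $\Theta^m\rho_c^{-\nu/2}=Q\,\rho_c^{-\nu/2-|m|}$ with a polynomial
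\[
Q\equiv(-2)^{|m|}(\nu/2)_{|m|}\prod_i(x_i-c_ix^2)^{m_i}\pmod{\rho_c}.
\]

The zero set of $\rho_c$ is the cone $(x-c^*)^2=0$. It is irreducible for $d\ge3$ and a pair of lines for $d=2$, and each component contains the apex $c^*$. For $v\neq c$ we have $\rho_v(c^*)\ne0$. The gradient of $x_i-c_ix^2$ at $c^*$ is a nonzero real vector, and no nonzero real linear form vanishes on a component of the cone $x^2=0$. Hence neither $Q$ nor any $\rho_v$ with $v\ne c$ vanishes identically on a component. So if $\rho_c$ has a zero in $W$, it has one, say $\zeta_0$, at which $\nabla\rho_c$, $Q$ and all the other $\rho_v$ are nonzero.

The set $W\setminus\bigcup_v\{\rho_v=0\}$ is connected and contains the origin. Continue \eqref{eq:vertices} term by term along a path in this set to a point close to $\zeta_0$. The left-hand side and all terms with $v\ne c$ are holomorphic at $\zeta_0$. Thus a branch of $\rho_c^{-\nu/2-|m|}$ is holomorphic at $\zeta_0$. This is impossible, because $\zeta_0$ is a simple zero of $\rho_c$ and $-\nu/2-|m|\notin\N$.

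(b) For cuboids this follows from (a), as $\rho_c(c^*)=0$ and $|c^*|=1/D$. Now let $\nu\notin\mathcal E$. The mean of $\rho_y(x)^{-\nu/2}$ over the sphere $|x|=s$ depends only on $s|y|$, and it may equally be computed by averaging over the direction of $y$. Pizzetti's formula, which expands a spherical mean as $\sum_j|y|^{2j}\Delta^j/(4^jj!\,(d/2)_j)$, applied to $|z|^{-\nu}$, gives
\begin{equation}\label{eq:mean}
\operatorname*{mean}_{|x|=s}\rho_y(x)^{-\nu/2}=F(s^2|y|^2),\qquad F={}_2F_1\Big(\frac\nu2,\frac\nu2+1-\frac d2;\frac d2;\,\cdot\,\Big),
\end{equation}
for $s|y|<1$. The function $F$ is holomorphic off $[1,\infty)$. As $\nu\notin\mathcal E\cup(-2\N)$, its Taylor coefficients satisfy $|F_j|^{1/j}\to1$.

The function $\Theta^mf$ is the Kelvin transform of $\nabla^{2m}S=\int\nabla_y^{2m}|z-y|^{-\nu}\dd\mu$. Its spherical mean is therefore
\[
M(s)=\int\nabla_y^{2m}F(s^2|y|^2)\dd\mu(y)=\sum_jF_j\,s^{2j}\int\nabla^{2m}|y|^{2j}\dd\mu(y),
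\]
and the first expression is holomorphic for $s^2\notin[D^{-2},\infty)$. If $W$ contained the real ball of radius $1/D$, then $M$ would also be holomorphic at $s=\pm1/D$. Its radius of convergence would then exceed $1/D$. However, for $j\ge|m|$,
\[
\nabla^{2m}|y|^{2j}=\sum_{|\beta|=j,\ \beta\ge m}\frac{j!}{\beta!}\,\frac{(2\beta)!}{(2\beta-2m)!}\,y^{2\beta-2m}\ge|y|^{2j-2|m|},
\]
since $(2\beta)!/(2\beta-2m)!\ge\beta!/(\beta-m)!$. The measure $\mu$ is positive with support $Y$, so $\big(\int|y|^{2j-2|m|}\dd\mu\big)^{1/j}\to D^2$. The radius of convergence is thus at most $1/D$, a contradiction.
\end{proof}

\end{document}
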